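\documentclass[aps,prd,groupedaddress]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\endprf{\hfill  {\vrule height6pt width6pt depth0pt}\medskip}
\newenvironment{proof}{\noindent {\bf Proof} }{\endprf\par}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Gluon and Ghost Propagators from an Exact Scalar Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that linearized Yang-Mills theory is equivalent to a theory of scalar fields around the gauge field generated by any nowhere vanishing solution of the $\lambda\phi^4$ equation. The equivalence holds for every compact gauge group and at all momenta, with no gradient expansion. A gluon multiplet of isospin $j>0$ becomes minimally coupled scalar multiplets of isospin $j\pm1$, and these reproduce the one-loop beta function. On the elliptic background used by Frasca we obtain in closed form, at all momenta, the gauge independent propagator of the gluons polarized like the background. Frasca's tower of masses appears at zero spatial momentum, together with a massless pole of residue $1/3$. The scalar propagator stays bounded in the infrared and the ghost has $\kappa=0$. All propagators are those of the Gaussian fluctuations around the background.
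\end{abstract}

\maketitle

\section{Introduction}

Lattice computations in the Landau gauge find a gluon propagator that is finite at zero momentum and a ghost propagator behaving as $1/p^{2+2\kappa}$ with $\kappa=0$ \cite{cm,bog}. Truncated Dyson-Schwinger equations \cite{abp,bou} and the refined Gribov-Zwanziger action \cite{dud} have solutions of the same kind. An early analytic proposal is due to Frasca \cite{fra1}. He mapped Yang-Mills theory on $\lambda\phi^4$ theory through Smilga's choice $A_1^1=A_2^2=A_3^3$ \cite{bms,smi}, treated the scalar field semiclassically, and wrote the gluon propagator at zero spatial momentum as a sum over equally spaced poles.

That mapping is incomplete. After a criticism by Tao, it was restated as exact for homogeneous fields and their boosts, and as the leading term of a gradient expansion otherwise \cite{fra2}. In its present form \cite{fra3,fg,fra4}, a Green function of the linearized scalar equation is turned into a Lorentz invariant kernel, which is then assigned to all colors and transverse polarizations. This kernel is not obtained by inverting the full Yang-Mills fluctuation operator.

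The fluctuation operator has been studied by other authors. On the isotropic background it gives coupled equations, which have been integrated numerically and show parametric resonance \cite{ppv,bc}. On the three-sphere the singlet mode has been solved exactly and the others numerically \cite{klp}. For an anisotropic background, some modes with momentum along the magnetic field obey Lam\'e equations \cite{ber,tsu}. A reduction of the whole gluon propagator to scalar propagators is known for self-dual backgrounds \cite{bccl}, a class that does not contain Smilga's solution.

Our aim is to give a mapping that is exact and includes every gluon mode, and to compute the propagators from it. We start from the ansatz of Corrigan, Fairlie, 't~Hooft and Wilczek \cite{cf,wil,act}, which produces Smilga's solution from a complex scalar field. We eliminate the potential in favor of the self-dual field strength, an idea that goes back to Halpern \cite{hal}. Ganor and Sonnenschein used it to describe SU(2) theory by one field of spin 0 and one of spin 2 \cite{gs}. The potential is recovered by Wald's method of adjoint operators \cite{wald}. The results that are new, to our knowledge, are the decoupling in theorem \ref{teo2} and the closed forms in theorems \ref{teo3} and \ref{teo4}. They confirm the mass values and the ghost exponent of \cite{fra1}. They also show that, on this background and at this order, infrared finiteness holds for the scalar propagator and fails for the gluon propagator.

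The plan is as follows. Sec.\ref{sec2} gives the classical mapping in the presence of a source. Sec.\ref{sec3} extends it to all fluctuations. Sec.\ref{sec4} contains the propagators and the spectrum, and sec.\ref{sec5} the conclusions.

\section{Classical mapping between scalar and Yang-Mills theories with a source\label{sec2}}

Let $\mathfrak g$ be the complexified Lie algebra of a compact group, with the bilinear form $\langle\,,\rangle$ that extends an invariant inner product. Fix any su(2) subalgebra,
\begin{equation}
 [e_a,e_b]=\epsilon_{abc}e_c,\qquad \langle e_a,e_b\rangle=I\delta_{ab}.
\end{equation}
Latin indices run from 1 to 3 and Greek ones from 1 to 4. In Minkowski space $x_4=it$, so that $\partial^2=\partial_\mu\partial_\mu=-\partial_t^2+\partial_a\partial_a$. Fields are smooth and may be complex. We put $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, the coupling appearing as a factor $1/g^2$ in the action. The 't~Hooft matrices are antisymmetric, with $\eta^a_{bc}=\epsilon_{abc}$ and $\eta^a_{b4}=\delta_{ab}$, and satisfy
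\begin{equation}
\label{eq:eta}
 \eta^a\eta^b=-\delta_{ab}-\epsilon_{abc}\eta^c .
\end{equation}
For a one-form $\alpha_\mu$ and a triple $m_a$ with values in $\mathfrak g$ we define
\begin{equation}
 G_a=\tfrac12\eta^a_{\mu\nu}F_{\mu\nu},\qquad
 (\cD\alpha)_a=\eta^a_{\mu\nu}D_\mu\alpha_\nu,\qquad
 (\cD^*m)_\nu=\eta^a_{\nu\mu}D_\mu m_a .
\end{equation}
A star always denotes the formal transpose. One has $2\langle G_a,G_a\rangle=\langle F_{\mu\nu},F_{\mu\nu}+\tilde F_{\mu\nu}\rangle$ and, by the Bianchi identity, $(\cD^*G)_\nu=-D_\mu F_{\mu\nu}$.

For a nowhere vanishing function $\tau(x)$ consider the actions
\begin{equation}
 S_{YM}=-\frac1{2g^2}\int dt\,d^3x\,\tau\langle G_a,G_a\rangle,\qquad
 S_\phi=-\int dt\,d^3x\left[\frac12(\partial\phi)^2+\frac{\lambda}{4\tau}\phi^4\right].
\end{equation}
At $\tau=1$ these are the usual actions up to a topological term, and $\tau-1$ is a gauge invariant source. The case $\tau=1$ of the next theorem is the known ansatz \cite{cf,wil}. The source requires no new idea, but we need the formulas of the proof later.

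\begin{theorem}[Mapping]
\label{teo1}
Let $\phi$ be a nowhere vanishing extremum of $S_\phi$. Then
\begin{equation}
\label{eq:ansatz}
 A_\mu=A^a_\mu e_a,\qquad A_\mu^a=-\eta^a_{\mu\nu}v_\nu,\qquad v_\nu=\partial_\nu\phi/\phi
\end{equation}
is an extremum of $S_{YM}$ under all variations of $A$. If $\lambda=-g^2/6I$, then $\delta S_{YM}/\delta\tau=\delta S_\phi/\delta\tau$ on these solutions.
\end{theorem}

\begin{proof}
By eq.(\ref{eq:eta}) and the symmetry of $\partial_\mu v_\nu$, the derivative part of $G_a$ is $(\partial\cdot v)e_a$. The commutator part is $-\frac12\epsilon_{bcd}(v^T\eta^b\eta^a\eta^cv)e_d=v^2e_a$, because the symmetric part of $\eta^b\eta^a\eta^c$ is $\epsilon_{bac}$. Hence
\begin{equation}
\label{eq:G}
 G_a=\frac{\partial^2\phi}{\phi}\,e_a .
\end{equation}
Since $\epsilon_{abc}\eta^a\eta^b=-2\eta^c$, any function $\xi$ obeys
\begin{equation}
\label{eq:div}
 \cD^*(\xi e)_\nu=\eta^c_{\nu\mu}(\partial_\mu\xi-2v_\mu\xi)e_c ,
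\end{equation}
and this vanishes for $\xi=\phi^2$. The scalar equation $\tau\partial^2\phi=\lambda\phi^3$ gives $\tau G_a=\lambda\phi^2e_a$. So $\cD^*(\tau G)=0$, which is the full field equation of $S_{YM}$. The two derivatives with respect to $\tau$ are $-3I\lambda^2\phi^4/2g^2\tau^2$ and $\lambda\phi^4/4\tau^2$, and they agree for the stated $\lambda$.
\end{proof}

Further derivatives in $\tau$, with the fields held fixed in the past, show that $\langle G_a,G_a\rangle$ and $\phi^4$ have the same retarded tree-level $n$-point functions for all $n$, up to normalization and contact terms. The field (\ref{eq:ansatz}) does not change when $\phi$ is multiplied by a complex constant. From now on we use this freedom to take
\begin{equation}
\label{eq:bg}
 \tau=1,\qquad \partial^2\phi=\phi^3,\qquad G_a=\chi e_a,\qquad \chi=\phi^2 .
\end{equation}

\section{Yang-Mills fluctuations as a scalar field theory\label{sec3}}

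Put $t_a=[e_a,\cdot\,]$. The linearization of $\cD^*G$ around the background (\ref{eq:bg}) is the symmetric operator
\begin{equation}
\label{eq:H}
 H=\cD^*\cD+\chi M,\qquad M=-\eta^at_a ,
\end{equation}
and $HD\theta=0$ for every gauge parameter $\theta$. The gluon propagator is $g^2$ times the inverse of $H$ on conserved currents. We omit the factor $g^2$.

The algebra $\mathfrak g$ splits into multiplets of isospin $j$, on which $t_at_a=-j(j+1)$, and $H$ preserves them. Those with $j=0$ are free Maxwell fields. We therefore work on the sum $V_j$ of the multiplets with a given $j>0$.

The matrices $-\eta^a/2$ generate spin $1/2$. Addition of angular momenta gives $M=-j$ on total spin $j+\frac12$ and $M=j+1$ on total spin $j-\frac12$, so $M$ is invertible. On triples we introduce the spin 1 generators $(S_bm)_a=\epsilon_{abc}m_c$ and the operator $Q=S_at_a$. It equals $-j$, $1$, $j+1$ on total spin $J=j+1$, $j$, $j-1$. Let $W\subset\mathbb C^3\otimes V_j$ be the sum of the parts with $J=j\pm1$, the lower one being absent for $j=\frac12$, and let $P$ be the projector on $W$. The derivative
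\begin{equation}
 \nabla_\mu=\partial_\mu+A^a_\mu(t_a+S_a)
\end{equation}
commutes with $Q$. It is the ordinary covariant derivative of a scalar field of isospin $J$ in the field $A$. For functions $u$ with values in $W$, and one-forms $\alpha$, we define
\begin{equation}
\label{eq:LRT}
 Lu=\left[-\nabla^2+(2Q-1)\phi^2\right]u,\qquad
 Ru=-(\chi M)^{-1}\cD^*(\phi u),\qquad
 T\alpha=\phi^{-1}P\cD\alpha .
\end{equation}
Thus $L=-\nabla^2\mp(2j+1)\phi^2$ on isospin $J=j\pm1$.

\begin{theorem}[Fluctuations]
\label{teo2}
Let $\phi$ be any nowhere vanishing solution of $\partial^2\phi=\phi^3$. The local map $T$ is gauge invariant. It is a bijection from the solutions of $H\alpha=0$, modulo gauge transformations, onto the solutions of $Lu=0$, with inverse $R$. If $D_\mu\cJ_\mu=0$ and $L^{-1}$ is any Green function of $L$, then
\begin{equation}
\label{eq:full}
 \alpha=\left[(\chi M)^{-1}-R\,Q\,L^{-1}R^*\right]\cJ
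\end{equation}
solves $H\alpha=\cJ$. With the retarded $L^{-1}$, this is the only retarded solution up to a gauge transformation.
\end{theorem}

\begin{proof}
For $X\in\mathbb C^4\otimes\mathbb C^3\otimes V_j$ put $(\rho X)_\nu=\eta^a_{\nu\mu}X_{\mu a}$. By eq.(\ref{eq:eta}), $\rho$ commutes with the total spin and $\rho^*\rho=1-\eta^cS_c$. The product of spin $\frac12$ with $J=j\pm1$ contains $j\pm\frac12$ but not $j\mp\frac12$. Comparing the eigenvalues of $M$ and $Q$, we get
\begin{equation}
\label{eq:MQ}
 M\rho X=\rho\,QX\qquad\mbox{for } X\in\mathbb C^4\otimes W .
\end{equation}
Next, $\rho(A^bS_bm)=-\epsilon_{abc}\eta^a\eta^bv\,m_c=2\rho(vm)$, so that $\cD^*m=\rho(\nabla m-2vm)$. This relation and its transpose read
\begin{equation}
\label{eq:Dnabla}
 \cD^*m=\chi\rho\nabla(m/\chi),\qquad
 \cD\alpha=-\chi^{-1}\nabla_\mu(\chi\rho^*\alpha)_\mu .
\end{equation}
For any triple $n$ it follows that
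\begin{equation}
 \cD\rho\nabla n=-\chi^{-1}\nabla_\mu\left(\chi\nabla_\mu n-\chi\,\eta^c_{\mu\nu}S_c\nabla_\nu n\right).
\end{equation}
Eq.(\ref{eq:div}), with $e_c$ replaced by $S_c$, says that $[\nabla_\mu,\chi\eta^c_{\mu\nu}S_c]=0$. Eq.(\ref{eq:G}) gives $\eta^c_{\mu\nu}\nabla_\mu\nabla_\nu=\chi(t_c+S_c)$, and $S_cS_c=-2$. So
\begin{equation}
 \cD\rho\nabla n=-\chi^{-1}\nabla_\mu(\chi\nabla_\mu n)+\chi(Q-2)n
 =\phi^{-1}\left[-\nabla^2+(Q-1)\chi\right](\phi n),
\end{equation}
where the last step uses $\partial^2\phi=\chi\phi$. By eqs.(\ref{eq:MQ}) and (\ref{eq:Dnabla}) we have $Ru=-\rho\nabla(Q^{-1}u/\phi)$. Therefore
\begin{equation}
 \cD Ru=\phi u-\phi^{-1}Q^{-1}Lu .
\end{equation}
Inserting this in the definitions of $T$ and $H$, and transposing the second result, we obtain
\begin{equation}
\label{eq:int}
 TR=1-(\chi Q)^{-1}L,\qquad HR=-T^*Q^{-1}L,\qquad R^*H=-Q^{-1}LT .
\end{equation}

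It remains to show that no mode is lost. The part of $\mathbb C^3\otimes V_j$ with $J=j$ consists of the triples $t_a\theta$, and $(\cD D\theta)_a=[G_a,\theta]=\chi t_a\theta$. Hence $TD\theta=0$. Moreover, for each $\alpha$ there is a unique $\theta=\theta(\alpha)$, local and linear in $\alpha$, such that $P\cD\alpha=\cD(\alpha-D\theta)$. Then $\cD^*P\cD\alpha=H\alpha-\chi M(\alpha-D\theta)$, that is,
\begin{equation}
\label{eq:comp}
 \alpha=RT\alpha+(\chi M)^{-1}H\alpha+D\theta(\alpha).
\end{equation}
Eqs.(\ref{eq:int}) and (\ref{eq:comp}) prove the bijection.

On a conserved current, the transpose of eq.(\ref{eq:comp}) gives $\cJ=T^*R^*\cJ+H(\chi M)^{-1}\cJ$. By eq.(\ref{eq:int}), the right side is $H$ applied to (\ref{eq:full}). Conversely, if $\alpha$ is a retarded solution of $H\alpha=\cJ$, then $T\alpha$ is the unique retarded solution of the wave equation $LT\alpha=-QR^*\cJ$. Eq.(\ref{eq:comp}) then gives (\ref{eq:full}) up to $D\theta$.
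\end{proof}

For SU(2) the six physical gluon modes become a singlet and a quintet, with
\begin{equation}
 L_0=-\partial^2+3\phi^2,\qquad L_2=-\nabla^2-3\phi^2 .
\end{equation}
The first is the fluctuation operator of $\lambda\phi^4$ theory. The singlet describes the gauge invariant field $\Phi=(\langle G_a,G_a\rangle/3I)^{1/4}$, whose background value is $\phi$ and whose fluctuation is $\langle e_a,(T\alpha)_a\rangle/6I$. By eq.(\ref{eq:int}), the propagator of $\Phi$ is a constant times $L_0^{-1}$, plus a contact term. The quintet is what a mapping on a single scalar field leaves out.

In \cite{fra1} the mapping was restricted to the infrared because the beta functions of the two theories differ. The complete mapping removes this mismatch at one loop.

\begin{corollary}[One Loop]
On these backgrounds, and up to total derivatives, the scalars of theorem \ref{teo2} have the same logarithmic one-loop divergence as the gluons and ghosts together.
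\end{corollary}

\begin{proof}
Write $F^2=F^a_{\mu\nu}F^a_{\mu\nu}$ and $c_J=J(J+1)(2J+1)/3$. For $-\nabla^2+U$ on a multiplet of isospin $J$, the divergence is fixed by the heat kernel coefficient $-c_JF^2/12+\frac12{\rm tr}\,U^2$, up to a total derivative \cite{vas}. A gluon multiplet and its ghosts give $(-\frac13+2+\frac16)c_jF^2=\frac{11}6c_jF^2$, the coefficient of asymptotic freedom \cite{gw,po}. For the scalars, $c_{j+1}+c_{j-1}=\frac23(2j+1)(j^2+j+3)$ and $\frac12{\rm tr}\,U^2=(2j+1)^3\chi^2$. By eq.(\ref{eq:bg}), $6\chi^2=F^2+F\tilde F$. Their total is therefore
\begin{equation}
 (2j+1)\left[\frac{(2j+1)^2}{6}-\frac{j^2+j+3}{18}\right]F^2=\frac{11}{6}\,c_jF^2 ,
\end{equation}
up to the total derivative $F\tilde F$.
\end{proof}

\section{Gluon and ghost propagators on the elliptic background\label{sec4}}

In units of its amplitude, Smilga's solution is $A_4=0$, $A_a=f(t)e_a$, with
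\begin{equation}
 f(t)={\rm sn}(t+K,i),\qquad K=K(i)=\int_0^1\frac{ds}{\sqrt{1-s^4}},\qquad \Omega=\frac{\pi}{2K}.
\end{equation}
The unit of frequency is $(\lambda/2)^{1/4}\Lambda$ in the notation of \cite{fra1}, and the masses found there are the odd multiples of $\Omega$. The function $f$ is even, with $f(0)=1$, $\dot f^2=1-f^4$ and $f(t+2K)=-f(t)$. Its periods $4K$ and $\Pi=2K(1+i)$ generate a square lattice. Its poles are $t_0=iK$ and $t_1=t_0+2K$, with residues $-i$ and $i$.

This solution has the form (\ref{eq:ansatz}), (\ref{eq:bg}) with
\begin{equation}
 \phi=e^{-i\vartheta},\qquad \vartheta(t)=\int_0^tf(s)ds,\qquad \chi=f^2+i\dot f .
\end{equation}
Indeed $v_4=-f$ and $-\ddot\phi=\chi\phi$, while $\chi$ and $\phi^2$ both solve $\dot y=-2ify$ with $y(0)=1$. One also has
\begin{equation}
\label{eq:chi}
 \chi+\chi^{-1}=2f^2,\qquad \dot\chi^2=-2\chi(\chi^2+1),\qquad \ddot\chi=-3\chi^2-1,\qquad \phi(t+2K)=1/\phi(t).
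\end{equation}
So $\chi=-2\wp(t-t_0)$, with $\wp$ the Weierstrass function of the lattice. The function $\phi$ is meromorphic, with a simple pole at $t_0$ and a simple zero at $t_1$. It changes sign under $t\to t+\Pi$, since an elliptic function cannot have just one simple pole.

Take a spatial momentum ${\bf k}$ of length $k>0$, and let the helicity $h$ be the eigenvalue of $ik_a(t_a+S_a)/k$. Then
\begin{equation}
\label{eq:master}
 L=\partial_t^2+k^2-2hkf+J(J+1)f^2\mp(2j+1)\chi,\qquad J=j\pm1 .
\end{equation}
For any gauge group, each physical mode thus obeys a single uncoupled equation. For the singlet this is
\begin{equation}
\label{eq:lame}
 \ddot u+(k^2+3\chi)u=0 .
\end{equation}
For the quintet with $h=0$ the potential is $6f^2-3\chi=3\chi(t+2K)$, which gives the same equation shifted in time.

A retarded kernel $\Delta(t,t')$ depends on both times. We define the propagator in momentum space by averaging over the phase of the background,
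\begin{equation}
\label{eq:avg}
 \Delta(\omega,k)=\frac1{4K}\int_0^{4K}dt\int_0^\infty ds\,e^{i\omega s}\Delta(t+s,t),
\end{equation}
and continuing from large ${\rm Im}\,\omega$. The results are expressed through $\gamma=\pi/4K^2$, $Y(k)=\sqrt{(k^4+3)(4k^4+9)}$ and
\begin{eqnarray}
\label{eq:E}
 \omega_n(k)=n\Omega+E(k),&\qquad& E(k)=\int_0^k\frac{2p^4-3\gamma p^2+3}{Y(p)}\,dp,\\
\label{eq:b}
 \beta_n(k)=\frac{n\pi}2-b(k),&\qquad& b(k)=3\Omega\int_0^k\frac{p^2}{Y(p)}\,dp .
\end{eqnarray}

\begin{theorem}[Propagator]
\label{teo3}
For every $k>0$ the propagator $L_0^{-1}$ of the scalar field is
\begin{equation}
\label{eq:scalar}
 \Delta_\phi(\omega,k)=\sum_{n\in\mathbb Z}\frac{B_n}{\omega_n^2-\omega^2},\qquad
 B_n=\frac{9\Omega^2\omega_n^3}{2kY}\times
 \begin{cases}1/\sinh^2\beta_n,& n\ \mbox{odd},\\ -1/\cosh^2\beta_n,& n\ \mbox{even}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
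Eq.(\ref{eq:lame}) is a Lam\'e equation of index 2, so its solutions are meromorphic. We find them by Hermite's method \cite{ww}, which was applied to real $\lambda\phi^4$ backgrounds in \cite{gkls}. We then compute their multipliers and their Fourier coefficients.

{\it Solutions.} Put $z=2k^2/3$, $V=k^2+3\chi$ and
\begin{equation}
 X=\chi^2-z\chi+z^2+1 .
\end{equation}
By eq.(\ref{eq:chi}), $\partial_t^3X=(-30\chi^2+6z\chi-6)\dot\chi$, and hence $\partial_t^3X+4V\dot X+2\dot VX=0$. It follows that $2X\ddot X-\dot X^2+4VX^2$ is a constant $4w^2$. Evaluating it at $\chi=0$ gives $4w^2=2z(z^2+1)(3z^2+4)$, so $w=2kY/9$. For real $t$ we have ${\rm Re}\,X=2f^4-zf^2+z^2>0$. Then
\begin{equation}
 u_\pm=\sqrt X\exp\left(\mp iw\int_0^t\frac{ds}{X}\right)
\end{equation}
solve eq.(\ref{eq:lame}), with $u_+u_-=X$ and $u_+\dot u_--\dot u_+u_-=2iw$. The retarded Green function is $\cK[u]$, where for any pair $y_\pm$ and $t>t'$ we write
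\begin{equation}
 \cK[y](t,t')=\frac{i}{2w}\left[y_+(t)y_-(t')-y_-(t)y_+(t')\right].
\end{equation}

{\it Multipliers.} Since $\dot u_\pm/u_\pm$ is elliptic, $u_\pm(t+\Pi')=e^{\mp i\Theta}u_\pm(t)$ for each period $\Pi'$, with some $\Theta(k)$. Differentiating eq.(\ref{eq:lame}) in $k$ gives $\partial_t(u_-\partial_k\dot u_+-\dot u_-\partial_ku_+)=-2kX$. Integration over the period yields
\begin{equation}
 \frac{d\Theta}{dk}=\frac kw\int_t^{t+\Pi'}X\,ds=\frac kw\left[\left(z^2+\frac23\right)\Pi'-z\gamma\,\overline{\Pi'}\right].
\end{equation}
Here $\int\chi^2ds=-\Pi'/3$ by eq.(\ref{eq:chi}), and $\int\chi\,ds=\gamma\overline{\Pi'}$ by Legendre's relation for a square lattice with cell area $8K^2$. The initial data of $u_\pm$ are smooth in $k$. At $k=0$ we have $u_\pm=\sqrt2f\phi$, whose multipliers under $4K$ and $\Pi$ are $1$ and $-1$. Integrating in $k$, we find that $y_\pm=u_\pm$ satisfy
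\begin{equation}
\label{eq:mult}
 y_\pm(t+4K)=e^{\mp4iKE}y_\pm(t),\qquad y_\pm(t+\Pi)=\left(qe^{-iE\Pi}\right)^{\pm1}y_\pm(t),
\end{equation}
with $q=-e^{2b}$ and with $E$, $b$ as in eqs.(\ref{eq:E}) and (\ref{eq:b}).

{\it Fourier coefficients.} Let $y_\pm$ be any meromorphic pair obeying eq.(\ref{eq:mult}) for some $q$. Suppose that its only poles modulo periods have principal parts $a_\pm/(t-t_0)^2$ and $a'_\pm/(t-t_1)^2$. On the real axis $y_\pm=\sum_nc_n^\pm e^{\mp i\omega_nt}$, and the transform (\ref{eq:avg}) of $\cK[y]$ is
\begin{equation}
\label{eq:sum}
 \sum_n\frac{\omega_nc_n^+c_n^-}{w}\,\frac1{\omega_n^2-\omega^2}.
\end{equation}
Put $q_n=(-1)^ne^{-n\pi}q$. Integrating $y_\pm e^{\pm i\omega_nt}$ around a period cell with one side on the real axis gives
\begin{equation}
\label{eq:res}
 (1-q_n^{\pm1})\,c_n^\pm=\mp\Omega\,\omega_ne^{\pm i\omega_nt_0}N_n^\pm,\qquad
 N_n^\pm=a_\pm+(-1)^ne^{\pm2iKE}a'_\pm .
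\end{equation}
Hence, if $q_n\ne1$,
\begin{equation}
\label{eq:cc}
 c_n^+c_n^-=\Omega^2\omega_n^2\,N_n^+N_n^-\,\frac{q_n}{(1-q_n)^2}.
\end{equation}

With $s=t-t_0$ we have $\chi=-2s^{-2}[1+O(s^4)]$, and eq.(\ref{eq:lame}) gives
\begin{equation}
\label{eq:laurent}
 u_\pm=a_\pm s^{-2}\left[1+k^2s^2/6+O(s^4)\right].
\end{equation}
There is no pole at $t_1$, and $u_+u_-=X$ gives $N_n^+N_n^-=a_+a_-=4$. Also $q_n=-(-1)^ne^{-2\beta_n}$. Since $\gamma<1$, $E$ is increasing and $\omega_1>0$. Eq.(\ref{eq:res}) then excludes $q_1=1$, and by continuity
\begin{equation}
\label{eq:brange}
 0<b(k)<\pi/2\qquad\mbox{for all } k>0 .
\end{equation}
So no $\beta_n$ vanishes, and eqs.(\ref{eq:sum}) and (\ref{eq:cc}) give eq.(\ref{eq:scalar}).
\end{proof}

\begin{corollary}[Spectrum]
\label{spec}
For $k>0$ every SU(2) fluctuation of helicity zero is, up to a gauge transformation, a bounded superposition of the real frequencies $\pm\omega_n(k)$, and $\omega_n=n\Omega+k/\sqrt3+O(k^3)$. At Euclidean momenta $\omega=ip_4$ the scalar propagator stays bounded as $(p_4,k)\to0$:
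\begin{equation}
\label{eq:irscalar}
 \Delta_\phi=\Omega^2\left[\frac12-\frac1\pi-\frac{k^2}{2(k^2+3p_4^2)}\right]+o(1).
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from theorem \ref{teo2}, because $u_\pm$ are bounded and independent and $R$ has periodic coefficients. For small $k$,
\begin{equation}
\label{eq:small}
 Y=3\sqrt3+O(k^4),\qquad E=\frac k{\sqrt3}+O(k^3),\qquad b=\frac{\Omega k^3}{3\sqrt3}+O(k^7).
\end{equation}
So $B_0=-\Omega^2k^2/6+O(k^4)$, which gives the last term in the bracket. Let $s_n$ be $1/\sinh^2(n\pi/2)$ for odd $n$ and $-1/\cosh^2(n\pi/2)$ for even $n$. For $n\geq1$ the terms $n$ and $-n$ together tend to $\Omega^2s_n$, and they decay exponentially in $n$, uniformly for small momenta.

To sum the $s_n$, apply the same contour integral to $\phi$, whose residue at $t_0$ has square $-2$. Its Fourier coefficients satisfy $\phi_n\phi_{-n}=-\Omega^2s_n/2$. These products add up to the mean of $\chi$, which is $\gamma=\Omega^2/\pi$. Since $s_0=-1$, we get $\sum_{n\geq1}s_n=\frac12-\frac1\pi$.
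\end{proof}

Stability of the helicity zero modes was argued, with numerical support, in \cite{bc}. The corollary proves it in flat space for all $k>0$.

We now turn to the gluon field itself. Take ${\bf k}$ along the third axis. The transverse fluctuation with the polarization of the background is
\begin{equation}
 \psi=\frac{\langle e_1,\alpha_1\rangle+\langle e_2,\alpha_2\rangle}{\sqrt{2I}} .
\end{equation}
It is gauge invariant, because $\langle e_1,[e_1,\theta]\rangle=\langle e_2,[e_2,\theta]\rangle=0$. The current coupled to it is therefore conserved, and its propagator $\Delta_{gl}$ is the same in the Landau gauge as in any other. Without the background it would be $1/(k^2-\omega^2)$.

\begin{theorem}[Final]
\label{teo4}
For any gauge group and every $k>0$ the gluon propagator of $\psi$ is
\begin{equation}
\label{eq:gluon}
 \Delta_{gl}(\omega,k)=\sum_{n\in\mathbb Z}\frac{Z_n}{\omega_n^2-\omega^2},\qquad
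 Z_n=\frac{\Omega^2\omega_n^3}{2kY}\times
 \begin{cases}
 \left(\sqrt{4k^4+9}+3\right)/\cosh^2\beta_n,& n\ \mbox{odd},\\[2pt]
 \left(\sqrt{4k^4+9}-3\right)/\sinh^2\beta_n,& n\ \mbox{even},
 \end{cases}
\end{equation}
and $\sum_nZ_n=1$. With $m_l=(2l+1)\Omega$, its limit at zero spatial momentum is
\begin{equation}
\label{eq:gluon0}
 \Delta_{gl}(\omega,0)=-\frac1{3\omega^2}+\frac{2\Omega^2}3\sum_{l=0}^\infty
 \frac{1}{\cosh^2[(l+\frac12)\pi]}\,\frac{m_l^2(m_l^2-3\omega^2)}{(m_l^2-\omega^2)^2}.
\end{equation}
The Landau gauge ghost propagator, on the eigenspace $it_3=h$, satisfies near zero momentum
\begin{equation}
\label{eq:ghost}
 \Delta_h(\omega,k)^{-1}=(1+h^2c)\,k^2-\omega^2+O\!\left(k^2|\omega|+k^3\right),\qquad
 c=\frac1{4K}\int_0^{4K}\vartheta^2dt ,
\end{equation}
so that $\kappa=0$. The SU(2) gluons of helicity $\pm2$ have the propagator $\Delta_{\pm2}$.
\end{theorem}

\begin{proof}
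In the gauge $\alpha_4=0$ the spatial components of eq.(\ref{eq:H}) are
\begin{equation}
\label{eq:temporal}
 H=\partial_t^2+(ikS_3+fQ)^2+f^2Q ,
\end{equation}
with $S_a$ acting on the spatial index. For a retarded solution the remaining component, Gauss's law, follows from current conservation. So the kernel of $\Delta_{gl}$ has no contact term and has unit slope at $t=t'$. The slope gives the sum rule, and it is enough to evaluate eq.(\ref{eq:full}) for $t>t'$.

By rotational symmetry about ${\bf k}$, only two unit vectors of $W$ contribute to $\psi$:
\begin{equation}
 \varepsilon_0=\frac{(e_1,e_2,e_3)}{\sqrt{3I}}\quad(Q=2),\qquad
 \varepsilon_2=\frac{(e_1,e_2,-2e_3)}{\sqrt{6I}}\quad(Q=-1).
\end{equation}
We use $Ru=-\rho\nabla(Q^{-1}u/\phi)$, with $(\rho\nabla n)_1=(\nabla_4n)_1-(\nabla_3n)_2+(\nabla_2n)_3$ and its cyclic permutations. For a scalar function $u$ this gives
\begin{equation}
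 \psi(Ru\varepsilon_0)=\frac i{\sqrt6}\,\partial_t\frac u\phi,\qquad
 \psi(Ru\varepsilon_2)=-\frac i{\sqrt3}(\partial_t-3if)\frac u\phi=-\frac i{\sqrt3}\,\phi^{-3}\partial_t(\chi u).
\end{equation}
In the quintet term we shift time by $2K$. This leaves the average (\ref{eq:avg}) unchanged, turns the mode equation into eq.(\ref{eq:lame}), and replaces $\phi$ by $1/\phi$. So $\Delta_{gl}$ is the transform of
\begin{equation}
\label{eq:two}
 \tfrac13\cK[y]-\tfrac13\cK[\tilde y],\qquad
 y_\pm=\partial_t(u_\pm/\phi),\qquad \tilde y_\pm=\phi^3\partial_t(u_\pm/\chi).
\end{equation}
Both pairs obey eq.(\ref{eq:mult}) with $q=e^{2b}$. Thus $q_n=(-1)^ne^{-2\beta_n}$, which differs from 1 by eq.(\ref{eq:brange}).

The pair $\tilde y_\pm$ is regular at $t_1$. By eq.(\ref{eq:laurent}) it has double poles without residue at $t_0$, and $N_n^+N_n^-=4(-2)^3(k^2/6)^2=-2z^2$.

The pair $y_\pm$ has double poles at $t_0$ and $t_1$, without residues since it is a derivative. The product $u_+u_-/\phi^2=X/\chi$ behaves as $-2/(t-t_0)^2$ and as $-2r^2/(t-t_1)^2$, where $r=\sqrt{1+z^2}$. So for this pair $a_+a_-=-2$ and $a'_+a'_-=-2r^2$. The reflection $t\to2t_0-t$ preserves $\chi$ and exchanges $u_+$ and $u_-$ up to constants. Hence $y_-(t)$ is proportional to $y_+(2t_0-t)$, and eq.(\ref{eq:mult}) gives
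\begin{equation}
 e^{2iKE}a'_+/a_+=e^{-2iKE}a'_-/a_- .
\end{equation}
The square of this ratio is $r^2$. At $k=0$ the ratio is $-1$, because $y_\pm=\sqrt2\dot f$ changes sign under $t\to t+2K$. By continuity it equals $-r$ for all $k$, and $N_n^+N_n^-=-2[1-(-1)^nr]^2$.

The combination (\ref{eq:two}) of these two products is $-\frac43[1-(-1)^nr]$. The factor $4q_n/(1-q_n)^2$ is $-1/\cosh^2\beta_n$ for odd $n$ and $1/\sinh^2\beta_n$ for even $n$. Since $3r=\sqrt{4k^4+9}$, eqs.(\ref{eq:sum}) and (\ref{eq:cc}) give eq.(\ref{eq:gluon}).

By eq.(\ref{eq:small}), $Z_0\to\frac13$ as $k\to0$, and the other even terms tend to zero. The odd terms $n$ and $-n$ together tend to
\begin{equation}
 \frac{2\Omega^2}{3\cosh^2(n\pi/2)}\,\frac{d}{dx}\frac{x^3}{x^2-\omega^2}\bigg|_{x=n\Omega},
\end{equation}
again with uniform exponential decay in $n$. This proves eq.(\ref{eq:gluon0}).

The background satisfies $\partial_\mu A_\mu=0$, and the ghost operator is $-\partial_\mu D_\mu=\partial_t^2+k^2-hkf$. On helicity $\pm2$ one has $iS_3=\pm1$ and $Q=-1$, so eq.(\ref{eq:temporal}) is the same operator with $h=\pm2$. The transform (\ref{eq:avg}) is the mean value of $\mathcal N^{-1}1$, where $\mathcal N=(\partial_t-i\omega)^2+k^2-hkf$ acts on $4K$-periodic functions. Let $\mathcal N_\perp$ be its compression to functions of zero mean. At $\omega=k=0$ this is the invertible operator $\partial_t^2$, so its inverse is analytic nearby. As $f$ has zero mean, eliminating the nonconstant modes gives
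\begin{equation}
 \Delta_h^{-1}=k^2-\omega^2-\frac{h^2k^2}{4K}\int_0^{4K}f\,\mathcal N_\perp^{-1}f\,dt .
\end{equation}
At $\omega=k=0$ the integral is $-\int_0^{4K}\vartheta^2dt$, and eq.(\ref{eq:ghost}) follows.
\end{proof}

We can now compare with \cite{fra1,fra3,fra4}. The masses $m_l$ are exactly the ones found there, and they carry two thirds of the sum rule. At $k>0$ each of them splits into two branches $m_l\pm E(k)$, instead of following $\sqrt{m_l^2+k^2}$. The ghost has $\kappa=0$, although it decouples only for $h=0$.

The remaining third of the sum rule belongs to a massless pole, and $\Delta_{gl}=[1+o(1)]/(k^2+3p_4^2)$ at small Euclidean momenta. This pole is not an effect of the phase average. At $k=0$ and $Q=-1$, eq.(\ref{eq:temporal}) is just $\partial_t^2$, whatever the phase. The gluon dressing function therefore does not vanish in the infrared at this order, and neither does the running coupling built from the two dressing functions.

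\section{Conclusions\label{sec5}}

Around every nowhere vanishing solution of the $\lambda\phi^4$ equation, the gluons that feel the background are equivalent to scalar fields of isospin $j\pm1$. The whole gluon propagator follows from their Green functions through eq.(\ref{eq:full}). On the elliptic background all modes separate, for any gauge group. We have solved the SU(2) modes of helicity zero at all momenta, with an explicit dispersion relation and explicit residues.

The scope of these results should be kept in mind. They are exact at Gaussian order, and we make no claim that this order dominates at strong coupling. The modes of nonzero helicity are reduced to eq.(\ref{eq:master}), but we have no closed form for them. By corollary \ref{spec}, any exponential growth of SU(2) fluctuations at $k>0$ must occur among these modes. Finally, the background is not the vacuum, so its massless pole does not conflict with lattice data. It shows that a finite gluon propagator at zero momentum cannot come from this background at Gaussian order. Eq.(\ref{eq:full}) provides the propagator needed to study the loop corrections.

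\begin{thebibliography}{99}
\bibitem{cm} A. Cucchieri, T. Mendes, Phys. Rev. Lett. {\bf 100}, 241601 (2008).
\bibitem{bog} I. L. Bogolubsky, E.-M. Ilgenfritz, M. M\"uller-Preussker, A. Sternbeck, Phys. Lett. B {\bf 676}, 69 (2009).
\bibitem{abp} A. C. Aguilar, D. Binosi, J. Papavassiliou, Phys. Rev. D {\bf 78}, 025010 (2008).
\bibitem{bou} Ph. Boucaud {\it et al.}, JHEP {\bf 06}, 099 (2008).
\bibitem{dud} D. Dudal, J. A. Gracey, S. P. Sorella, N. Vandersickel, H. Verschelde, Phys. Rev. D {\bf 78}, 065047 (2008).
\bibitem{fra1} M. Frasca, Phys. Lett. B {\bf 670}, 73 (2008), arXiv:0709.2042.
\bibitem{bms} G. Z. Baseyan, S. G. Matinyan, G. K. Savvidy, JETP Lett. {\bf 29}, 587 (1979).
\bibitem{smi} A. Smilga, {\sl Lectures on Quantum Chromodynamics}, (World Scientific, Singapore, 2001).
\bibitem{fra2} M. Frasca, Mod. Phys. Lett. A {\bf 24}, 2425 (2009), arXiv:0903.2357.
\bibitem{fra3} M. Frasca, Eur. Phys. J. Plus {\bf 132}, 38 (2017); Erratum-ibid., 242 (2017).
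\bibitem{fg} M. Frasca, S. Groote, Symmetry {\bf 16}, 1504 (2024).
\bibitem{fra4} M. Frasca, arXiv:2612.22572.
\bibitem{ppv} R. Pasechnik, G. Prokhorov, G. Vereshkov, arXiv:1307.5695.
\bibitem{bc} J. Bielefeld, R. R. Caldwell, arXiv:1503.05222.
\bibitem{klp} K. Kumar, O. Lechtenfeld, G. Pican\c{c}o Costa, arXiv:2102.08401.
\bibitem{ber} J. Berges, S. Scheffler, S. Schlichting, D. Sexty, arXiv:1111.2751.
\bibitem{tsu} S. Tsutsui, H. Iida, T. Kunihiro, A. Ohnishi, arXiv:1411.3809.
\bibitem{bccl} L. S. Brown, R. D. Carlitz, D. B. Creamer, C. Lee, Phys. Rev. D {\bf 17}, 1583 (1978).
\bibitem{cf} E. Corrigan, D. B. Fairlie, Phys. Lett. B {\bf 67}, 69 (1977).
\bibitem{wil} F. Wilczek, in {\sl Quark Confinement and Field Theory}, edited by D. Stump and D. Weingarten, (Wiley, New York, 1977).
\bibitem{act} A. Actor, Rev. Mod. Phys. {\bf 51}, 461 (1979).
\bibitem{hal} M. B. Halpern, Phys. Rev. D {\bf 16}, 1798 (1977).
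\bibitem{gs} O. Ganor, J. Sonnenschein, arXiv:hep-th/9507036.
\bibitem{wald} R. M. Wald, Phys. Rev. Lett. {\bf 41}, 203 (1978).
\bibitem{vas} D. V. Vassilevich, Phys. Rept. {\bf 388}, 279 (2003).
\bibitem{gw} D. J. Gross, F. Wilczek, Phys. Rev. Lett. {\bf 30}, 1343 (1973).
\bibitem{po} H. D. Politzer, Phys. Rev. Lett. {\bf 30}, 1346 (1973).
\bibitem{ww} E. T. Whittaker, G. N. Watson, {\sl A Course of Modern Analysis}, 4th ed., (Cambridge University Press, Cambridge, 1927), Chs. XX and XXIII.
\bibitem{gkls} P. B. Greene, L. Kofman, A. Linde, A. A. Starobinsky, Phys. Rev. D {\bf 56}, 6175 (1997).
\end{thebibliography}
\end{document}
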